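\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newtheorem*{thmAi}{Theorem A (informal)}
\newtheorem*{thmBi}{Theorem B (informal)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gm}{\Gamma_{\max}}
\newcommand{\dd}{\,\mathrm d}
\title{Fixed-Price Bilateral Trade with Any Number of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller holds \(k\) identical units, she and a buyer have independent private valuations with diminishing marginal values, and all trade occurs at one posted per-unit price. For \(k=1\) the worst-case fraction of first-best welfare was recently shown to be \(0.738024\ldots\). For \(k\ge2\) the best known guarantee was \(1-1/e\approx0.632\). We prove that for every \(k\) some price obtains at least \(13/18=0.7222\ldots\) of first-best welfare, and we give a three-unit instance on which no price reaches \(0.727003\). The guarantee over all \(k\) is thus located to within \(0.005\). The same two bounds hold for a single unit when independence is weakened to negative quadrant dependence. The proof rests on one pointwise inequality that can be checked by hand.

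We also determine the guarantee on gains from trade up to absolute constants. When first-best gains are a fraction \(\kappa\le1/2\) of the seller's initial welfare, the reciprocal of the guarantee has order \(\log(1/\kappa)\cdot\log(1+\min\{k,1/\kappa\})\). The logarithmic loss of single-unit trade therefore becomes a squared logarithm. The exact multi-unit welfare constants remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller has several units of a good, and a buyer may want some of them. Efficient trade is incompatible with truthfulness, voluntary participation, and budget balance even when there is one unit \cite{ms83}. A simple alternative is to announce a per-unit price and let units change hands until one party wishes to stop. For one unit, Lin, Shi, Dong, Li, Yu, and Zhang \cite{lin26} and, independently, Jiang, Gao, and Cai \cite{jgc26} found the exact worst-case welfare of the best price: a fraction \(\beta_*=0.738024\ldots\) of the first best. How much of this survives when one price has to serve many units? We show that almost all of it does. No number of units lowers the guarantee by as much as \(0.016\), and three units already lower it by more than \(0.011\).

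The hard instance is small. The buyer usually has one high marginal value and two lower ones, and with vanishing probability values all three units enormously. The seller either has no use for the units or has costs just above the buyer's two ordinary values. Low, middle, and high prices then earn the same gain, and each forgoes trades that another would make.

Earlier work left a wide interval. Gerstgrasser, Goldberg, de Keijzer, Lazos, and Skopalik \cite{ggkls19} introduced the model and gave the guarantee \(1-1/e\). To our knowledge it has not been improved for any \(k\ge2\). Giambartolomei and de Keijzer \cite{gdk26} computed hard instances, including one with two units and ratio \(0.7291\). Lin et al.\ \cite{lin26} lowered this to \(0.7290804\) and conjectured the exact two-unit value, but obtained no multi-unit guarantee. Table~\ref{tab:results} compares these results with ours.

\begin{table}[ht]
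\centering\small
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{.24\linewidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Question & Earlier work & Here\\
\midrule
Welfare guarantee, \(k\ge2\) & \(1-1/e\) \cite{ggkls19} & \(13/18\) (Theorem A)\\
Hard instances & \(0.7290804\) with two units \cite{lin26} & \(0.727003\) with three units (Theorem A)\\
Dependent values & No positive ratio under arbitrary correlation \cite{ds24} & Between \(13/18\) and \(0.727003\) under negative quadrant dependence (Theorem A)\\
Gains from trade & Exact for one unit \cite{lin26} & Tight order for every \(k\) (Theorem B)\\
Two units, identically distributed valuations & Below \(0.83693\) \cite{lin26} & At most \(5/6\) (Proposition~\ref{prop:sym})\\
\bottomrule
\end{tabularx}
\caption{Earlier bounds and the bounds proved in this paper.}\label{tab:results}
\end{table}

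\begin{thmAi}
For any number of units, the best posted price obtains at least \(13/18\) of first-best welfare. The same holds for one unit with negatively quadrant dependent values. In neither statement can \(13/18\) be replaced by \(0.727003\).
\end{thmAi}

Put plainly, a posted price never wastes more than \(27.8\) percent of the available welfare, however many units there are, and it can be forced to waste about \(27.3\) percent.

\begin{thmBi}
If first-best gains from trade are a small fraction \(\kappa\) of the seller's initial welfare, the share of those gains guaranteed by the best price has order
\[
\frac1{\log(1/\kappa)\,\log(1+\min\{k,1/\kappa\})}.
\]
\end{thmBi}

For one unit this share is asymptotic to \(2/\log(1/\kappa)\) \cite{lin26}. So welfare hardly depends on the number of units, whereas gains from trade lose a further factor \(\log k\), until \(k\) reaches \(1/\kappa\).

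\paragraph{Where the difficulty lies.}
Both single-unit proofs fix the buyer, replace the seller by one who makes all prices equally good, and solve a control problem for the buyer. With \(k\) units there are \(k\) marginal distributions on each side, tied together by order constraints. Already for \(k=2\), the reduction in \cite{lin26} ends in an unsolved optimization over pairs of buyer distributions. Nor can the units be treated one at a time, since each may call for a different price.

\paragraph{The idea of the proof.}
We look at a uniformly random unit. Its cost and its value are negatively dependent, because the units that are cheap for the seller are the ones the buyer values most. We use this fact twice. It first turns the performance of each price into a linear constraint on the joint law. We then add up these constraints with weights that are constant except on one window, where they double. What remains is bounded pointwise by the product of an increasing function of the cost and an increasing function of the value. Sliding the window centers one factor, and negative dependence makes the expected product nonpositive.

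\paragraph{What remains unproved.}
Our two welfare bounds do not meet. We do not determine the exact constant for any \(k\ge2\), and we neither prove nor refute the two-unit conjecture of \cite{lin26}.

\section{Technical overview}\label{sec:overview}

\paragraph{From prices to moments.}
Write \(M\) for the seller's initial welfare and \(G\) for first-best gains from trade, and scale so that the best price gains \(1\). Cut the buyer's value at the point above which its expected excess is \(1\), and let \(X\) be the efficient gain that remains. Then \(G\le1+\E X\). A price below the cutoff collects the excess whenever the seller accepts, so it can collect little else unless the seller often refuses. Integrating over prices gives \(\E X^2\le M\) (Lemma~\ref{lem:cutoff}). This alone yields the welfare ratio \(2/3\).

\paragraph{The window.}
To reach \(13/18\) we need \(2.6\,\E X\le1+M\). The constraints of Lemma~\ref{lem:cutoff} hold at every real price, so a window may be placed anywhere. One inequality in two real variables (Lemma~\ref{lem:certificate}) therefore serves all instances, and only the position of the window depends on the instance.

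\paragraph{The second logarithm.}
A single-unit hard instance is a chain of trading opportunities at different prices, along which the seller's acceptance probability grows and the buyer's shrinks. With many units, the number of units at stake is a third quantity that can vary. Keeping the product of the three fixed leaves a two-dimensional grid of opportunities. We must list the grid along the price axis so that sellers from early opportunities rarely meet buyers from late ones. A recursive ordering does this while discarding only a constant fraction of the grid (Lemma~\ref{lem:grid}).

\paragraph{What is borrowed.}
Cutting the buyer's tail at the best price gain comes from \cite{lrw23,jgc26} and from the two-unit tail normalization of \cite{lin26}. Those papers also use the rare, enormous buyer value. Chebyshev's sum inequality across units appears in \cite{ggkls19}. The covariance inequality is classical \cite{leh66}, as is the recursive order on a square grid \cite{mor66}. The moment constraint, the sliding certificate, and the hard instances are, to our knowledge, new.

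\section{Model and the random unit}\label{sec:model}

A \emph{\(k\)-unit instance} consists of marginal values \(B_1\ge\dots\ge B_k\ge0\) and marginal costs \(0\le S_1\le\dots\le S_k\), all with finite means. The vector of values is independent of the vector of costs. At price \(z\), unit \(i\) trades if \(S_i\le z\le B_i\). Put
\[
M=\sum_i\E S_i,\qquad G=\sum_i\E(B_i-S_i)_+,\qquad
\Gamma(z)=\sum_i\E\bigl[(B_i-S_i)\one_{\{S_i\le z\le B_i\}}\bigr].
\]
The function \(\Gamma\) is upper semicontinuous and vanishes at infinity, so it has a maximum \(\Gm\le G\). If \(G>0\), some rational price lies strictly between \(S_1\) and \(B_1\) with positive probability, and so \(\Gm>0\). The welfare guarantee is
\[
r_k=\inf\frac{M+\Gm}{M+G},
\]
taken over \(k\)-unit instances with \(M+G>0\). Adding a constant to all values and costs raises \(M\) and leaves \(G\) and \(\Gm\) unchanged. In particular, requiring strictly positive values as in \cite{lin26} does not change \(r_k\).

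A pair \((S,B)\) of nonnegative random variables with finite means is \emph{negatively quadrant dependent} (NQD) if
\begin{equation}\label{eq:nqd}
\Pr(S\le s,\ B>b)\ge\Pr(S\le s)\Pr(B>b)\qquad\text{for all }s,b.
\end{equation}
We define \(M,G,\Gamma\) for such a pair as for one unit, and write \(r_{\mathrm{NQD}}\) for the corresponding infimum. If \(f\) and \(g\) are nondecreasing, Lipschitz, and bounded on \([0,\infty)\), Hoeffding's identity and \eqref{eq:nqd} give
\begin{equation}\label{eq:cov}
\operatorname{Cov}(f(S),g(B))=\iint\bigl[\Pr(S>s,B>b)-\Pr(S>s)\Pr(B>b)\bigr]f'(s)g'(b)\dd s\dd b\le0.
\end{equation}

\begin{lemma}[the random unit]\label{lem:unit}
Given a \(k\)-unit instance, let \(I\) be uniform on \(\{1,\dots,k\}\) and independent of it. Then \((S_I,B_I)\) is NQD, and its \(M\), \(G\), and \(\Gamma(z)\) are those of the instance divided by \(k\). Hence \(r_{\mathrm{NQD}}\le r_k\).
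\end{lemma}
\begin{proof}
By independence, \(\Pr(S_I\le s,B_I>b)=\frac1k\sum_i\Pr(S_i\le s)\Pr(B_i>b)\). Both factors are nonincreasing in \(i\), so Chebyshev's sum inequality gives \eqref{eq:nqd}. The three quantities are sums over units and become averages.
\end{proof}

\section{The gains-from-trade guarantee}\label{sec:gft}

For \(\kappa>0\), let \(\rho_k(\kappa)\) be the infimum of \(\Gm/G\) over \(k\)-unit instances with \(M>0\) and \(G/M=\kappa\).

\begin{thmB}
There are absolute constants \(c_1,c_2>0\) such that, for all \(k\ge1\) and \(0<\kappa\le1/2\),
\[
c_1\le\rho_k(\kappa)\,\log(1/\kappa)\,\log\bigl(1+\min\{k,1/\kappa\}\bigr)\le c_2.
\]
\end{thmB}

\begin{corollary}[the two extremes]\label{cor:ends}
As \(\kappa\downarrow0\), \(\inf_k\rho_k(\kappa)=\Theta(1/\log^2(1/\kappa))\). As \(\kappa\to\infty\), \(1-\rho_k(\kappa)\sim\kappa^{-1/2}\) uniformly in \(k\).
\end{corollary}

Both statements are proved in Section~\ref{sec:gftproof}.

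\section{From prices to a moment constraint}\label{sec:cutoff}

\begin{lemma}[cutoff]\label{lem:cutoff}
Let \((S,B)\) be NQD with \(\Gm=1\). There is \(c\ge0\) such that \(Z=\min\{B,c\}\) and \(X=(Z-S)_+\) satisfy
\begin{align}
G&\le1+\E X,\label{eq:G}\\
\E\bigl[X\one_{\{S\le z<Z\}}\bigr]&\le\Pr(S>z)\qquad\text{for every real }z,\label{eq:price}\\
\E X^2&\le M.\label{eq:second}
\end{align}
Consequently every NQD pair and every \(k\)-unit instance satisfy
\begin{equation}\label{eq:sqrt}
G\le\Gm+\sqrt{M\,\Gm}.
\end{equation}
\end{lemma}
\begin{proof}
We choose the cutoff, bound the gain at each price from below, and integrate.

\textit{The cutoff.} Since \(\E B\ge G\ge1\), continuity gives \(c\ge0\) with \(\E(B-c)_+=1\). The bound \((B-S)_+\le(B-c)_++X\) gives \eqref{eq:G}.

\textit{One price.} The left side of \eqref{eq:price} vanishes unless \(0\le z<c\). For such \(z\), the identity \(B-S=(Z-S)+(B-c)_+\) gives
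\[
(B-S)\one_{\{S\le z\le B\}}\ge X\one_{\{S\le z<Z\}}+(B-c)_+\one_{\{S\le z\}}.
\]
The left side has expectation at most \(1\). By \eqref{eq:nqd}, the last term has expectation
\[
\int_c^\infty\Pr(S\le z,B>b)\dd b\ge\Pr(S\le z)\,\E(B-c)_+=\Pr(S\le z).
\]
This proves \eqref{eq:price}.

\textit{All prices.} The interval \([S,Z)\) has length \(X\), so integrating \eqref{eq:price} over \(z\ge0\) gives \eqref{eq:second}. Hence \(G\le1+\sqrt M\). Rescaling and Lemma~\ref{lem:unit} give \eqref{eq:sqrt} when \(G>0\), and it is trivial when \(G=0\).
\end{proof}

\section{A pointwise certificate}\label{sec:certificate}

Define three nondecreasing functions on the real line:
\[
\theta(z)=\min\{z_+,\,0.7\},\qquad
\sigma(s)=\min\{s+0.19,\,0.4\},\qquad
\varphi(b)=\max\{b-0.63,\,-0.22\}.
\]
The first measures length inside the window \([0,0.7]\). The second is constant for \(s\ge0.21\), and the third for \(b\le0.41\). All decimals in this section are exact.

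\begin{lemma}[certificate]\label{lem:certificate}
For all real \(s,b\), with \(x=(b-s)_+\),
\begin{equation}\label{eq:cert}
2.6x-x^2-x\bigl(\theta(b)-\theta(s)\bigr)+\theta(s)-1\le3.4\,\sigma(s)\varphi(b).
\end{equation}
\end{lemma}
\begin{proof}
Let \(D\) be the right side minus the left side. After disposing of \(b\le s\), we split the remaining half-plane into eight regions. In each we bound \(D\) below by a quadratic in \(x\) and minimize that quadratic over all real \(x\).

\textit{No trade.} If \(b\le s\), the left side is \(\theta(s)-1\le-0.3\). When \(\sigma(s)\ge0\), the right side is at least \(-3.4\cdot0.4\cdot0.22=-0.2992\). When \(\sigma(s)<0\), we have \(b\le s<-0.19\), and the right side is positive. From now on \(b=s+x\) with \(x>0\).

\textit{Low buyers: \(b\le0.41\).} The right side is \(-0.748\,\sigma(s)\ge-0.748(s+0.19)\). If \(s\le0\), put \(y=b_+\in[0,0.41]\). Then \(\theta(s)=0\), \(\theta(b)=y\), and \(s\le y-x\), so
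\[
D\ge x^2-(1.852-y)x+0.85788-0.748y\ge0.000404+0.178y-y^2/4>0.
\]
If \(s\ge0\), the left side of \eqref{eq:cert} is \(2.6x-2x^2+s-1\) and \(s\le0.41-x\), so
\[
D\ge2x^2-1.748s-2.6x+0.85788\ge2x^2-0.852x+0.1412\ge0.050462.
\]

\textit{High sellers: \(b\ge0.41\) and \(s\ge0.21\).} The right side is \(1.36(s+x-0.63)\). If \(b\le0.7\), then
\[
D=2x^2-1.24x+0.36s+0.1432\ge-0.1922+0.0756+0.1432>0.
\]
If \(b\ge0.7\), put \(y=0.7-\theta(s)\in[0,0.49]\). The left side is \((2.6-y)x-x^2-0.3-y\) and \(s\ge0.7-y\), so
\[
D\ge x^2-(1.24-y)x+0.3952-0.36y\ge0.0108+0.26y-y^2/4>0.
\]

\textit{The remaining quadrant: \(b\ge0.41\) and \(s\le0.21\).} With \(u=s+0.19\), the right side is \(3.4u(x+u-0.82)\). Substitution gives the following four expressions.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Region & \(D\) & Minimum over \(x\)\\
\midrule
\(s\le0,\ b\le0.7\) & \(2x^2-(2.79-4.4u)x+3.4u^2-2.788u+1\) & \(0.98u^2+0.281u+0.0269875\)\\
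\(s\le0,\ b\ge0.7\) & \(x^2-(1.9-3.4u)x+3.4u^2-2.788u+1\) & \(0.51u^2+0.442u+0.0975\)\\
\(s\ge0,\ b\le0.7\) & \(2x^2-(2.6-3.4u)x+3.4u^2-3.788u+1.19\) & \(1.955u^2-1.578u+0.345\)\\
\(s\ge0,\ b\ge0.7\) & \(x^2-(1.71-2.4u)x+3.4u^2-3.788u+1.19\) & \(1.96u^2-1.736u+0.458975\)\\
\bottomrule
\end{tabular}
\end{center}
The discriminants of the quadratics in the last column are, in order,
\[
0.078961-0.105791,\quad0.195364-0.1989,\quad2.490084-2.6979,\quad3.013696-3.598364.
\]
All four are negative, so \(D>0\).
\end{proof}

\section{Bounded hard instances}\label{sec:hard}

\begin{lemma}[two types on each side]\label{lem:hard}
For \(k\ge3\) and \(h=\lfloor k/3\rfloor/k\),
\[
r_k\le\frac{3551-640h}{4391+600h}.
\]
At \(h=1/3\) the right side is \(10013/13773<0.727003\).
\end{lemma}
\begin{proof}
Call the first \(hk\) units \emph{leading}, and let \(\eta>0\) be small. With probability \(1-\eta\), the buyer values the leading units at \(96\) each and the others at \(56\) each. Otherwise the buyer values every unit at \(65/\eta\). With probability \(15/31\), all of the seller's costs are zero. Otherwise the leading units cost \(56+\eta\) each and the others cost \(96+\eta\) each.

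\textit{Every price.} The rare buyer contributes at most \(65\) in expectation for each unit that the seller is willing to sell. Since \(h\le1/3\),
\[
\frac{\Gamma(z)}k\le
\begin{cases}
\frac{15}{31}(65+56+40h)\le65,&z\le56,\\[3pt]
\frac{15}{31}(65+96h)+\frac{16}{31}(65+40)h\le65,&56<z\le96,\\[3pt]
65,&z>96.
\end{cases}
\]

\textit{The first best.} As \(\eta\downarrow0\),
\[
\frac Mk\to\frac{16}{31}(96-40h),\qquad
\frac Gk\to65+\frac{15}{31}(56+40h)+\frac{16}{31}\cdot40h.
\]
Substituting these limits in \((M/k+65)/(M/k+G/k)\) gives the claim.
\end{proof}

A similar instance improves the bound \(0.83693\) of \cite{lin26} for identically distributed valuations.

\begin{proposition}\label{prop:sym}
Among two-unit instances in which \((B_1,B_2)\) and \((S_2,S_1)\) have the same law, the infimum of the welfare ratio is at most \(5/6\).
\end{proposition}
\begin{proof}
Let the common law be \((1+\eta U,0)\) with probability \(1-\eta\), where \(U\) is uniform on \([0,1]\), and \((1/\eta,1/\eta)\) otherwise. Then \(M\to3\) and \(G\to3\) as \(\eta\downarrow0\). Given \(z\), let \(t=\Pr(1+\eta U\le z)\). The first unit gains at most \((1-t)(1+\eta)\) from the ordinary buyer and \(1\) from the rare buyer. The second unit gains only from the rare buyer, and at most \(t\). Hence \(\Gm\le2+\eta\).
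\end{proof}

\section{The welfare guarantee}\label{sec:welfare}

\begin{thmA}
Every \(k\)-unit instance and every NQD pair satisfy
\[
M+\Gm\ge\frac{13}{18}\,(M+G).
\]
Moreover,
\[
\frac{13}{18}\le r_{\mathrm{NQD}}\le\inf_kr_k\le r_3\le\frac{10013}{13773}<0.727003,
\qquad\text{and}\qquad\limsup_{k\to\infty}r_k\le\frac{10013}{13773}.
\]
\end{thmA}
\begin{proof}
The upper bounds are Lemma~\ref{lem:hard}. By Lemma~\ref{lem:unit}, it remains to prove the guarantee for an NQD pair. We may assume \(G>0\) and scale so that \(\Gm=1\). Take \(c,Z,X\) from Lemma~\ref{lem:cutoff}.

\textit{Placing the window.} The function \(t\mapsto\E\varphi(Z-t)\) is continuous. It is positive for \(t\le-1\) and equals \(-0.22\) for \(t\ge c\). Choose a real \(t\) at which it vanishes. Integrating \eqref{eq:price} over \(z\in[t,t+0.7]\) gives
\begin{equation}\label{eq:window}
\E\bigl[X\bigl(\theta(Z-t)-\theta(S-t)\bigr)\bigr]\le\E\,\theta(S-t).
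\end{equation}

\textit{The covariance.} The variables \(\sigma(S-t)\) and \(\varphi(Z-t)\) are bounded, nondecreasing, Lipschitz functions of \(S\) and of \(B\), respectively. By \eqref{eq:cov},
\[
\E[\sigma(S-t)\varphi(Z-t)]\le\E\sigma(S-t)\cdot\E\varphi(Z-t)=0.
\]

\textit{The guarantee.} Apply Lemma~\ref{lem:certificate} at \((s,b)=(S-t,Z-t)\), where \(x=X\), and take expectations. With \eqref{eq:window} and \eqref{eq:second}, this gives
\[
2.6\,\E X\le1+\E X^2\le1+M.
\]
By \eqref{eq:G},
\[
M+G\le1+M+\E X\le\Bigl(1+\frac5{13}\Bigr)(1+M)=\frac{18}{13}(M+\Gm).\qedhere
\]
\end{proof}

Since \(r_{\mathrm{NQD}}<\beta_*\), the exact single-unit constant does not extend to negatively dependent values. For two units, Theorem A and \cite{lin26} together give \(0.7222<r_2<0.7291\).

\section{Proof of the gains-from-trade guarantee}\label{sec:gftproof}

The hard instances for Theorem B use the following ordering of a constant fraction of a diagonal strip.

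\begin{lemma}[ordering the grid]\label{lem:grid}
Let \(N\ge1\) and \(0\le n\le N\) be integers. There is a sequence \((p_t,q_t)_{t=1}^T\) in \(\{0,\dots,N\}^2\) with \(T\ge N(n+1)/1024\), with \(|p_t-q_t|\le n\) for all \(t\), and with
\begin{equation}\label{eq:sep}
2^{\max\{p_{t'}-p_t,\ q_{t'}-q_t\}}\ge(t'-t+1)^4\qquad\text{whenever }t\le t'.
\end{equation}
\end{lemma}
\begin{proof}
We order one square recursively and then repeat it along the diagonal.

\textit{One square.} Put \(A_0=\{0\}\) and \(a_j=\max A_j\), and let
\[
A_j=A_{j-1}\cup(A_{j-1}+a_{j-1}+8j).
\]
Thus \(A_j\) has a low half and a high half at distance \(8j\). We have \(|A_j|=2^j\) and \(a_j=8(2^{j+1}-j-2)\). Order \(A_j\times A_j\) by listing its four blocks as (low, low), (low, high), (high, low), (high, high), each in the order already defined at level \(j-1\). If \(t<t'\) lie in different blocks, some coordinate is low at \(t\) and high at \(t'\). The left side of \eqref{eq:sep} is then at least \(2^{8j}\), while \(t'-t+1\le4^j\). Pairs within one block satisfy \eqref{eq:sep} by induction.

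\textit{The strip.} Let \(J\) be the largest index with \(a_J\le n\). Then \(n+1\le a_{J+1}<32\cdot2^J\). Put \(\lambda=a_J+8(J+1)<16\cdot2^J\) and \(R=1+\lfloor(N-a_J)/\lambda\rfloor\). Concatenate the translates of the ordered square \(A_J\times A_J\) by \((r\lambda,r\lambda)\), for \(r=0,\dots,R-1\). All points lie in \(\{0,\dots,N\}^2\) and satisfy \(|p-q|\le a_J\le n\). If \(t<t'\) lie \(\delta\ge1\) translates apart, then
\[
p_{t'}-p_t\ge\delta\lambda-a_J\ge8(J+1)\delta,\qquad t'-t+1\le(\delta+1)4^J\le2^{\delta+2J},
\]
which gives \eqref{eq:sep}. Finally, \(R\lambda\) exceeds both \(N-a_J\) and \(a_J\), so \(R>N/(2\lambda)\). Hence \(T=R4^J\ge N2^J/32\ge N(n+1)/1024\).
\end{proof}

\begin{proof}[Proof of Theorem B]
For the guarantee we bound the first few units together and the others one at a time. For sharpness we turn each point of Lemma~\ref{lem:grid} into a trading opportunity.

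\textit{One unit at a time.} Fix an instance with \(G/M=\kappa\), and put \(w=(M+G)/\Gm\ge1\). Let \(G_i\) and \(\Gamma_i(z)\) be the contributions of unit \(i\). Write \(F_i(z)=\Pr(S_i\le z)\) and \(L_i(z)=\E(B_i-z)_+\). Both \(\Gamma_i(z)\) and \(\E B_i\) are nonincreasing in \(i\), and \(\sum_i\E B_i\le M+G\). With \(g=\Gm/i\), we therefore have
\[
F_i(z)L_i(z)\le\Gamma_i(z)\le g,\qquad L_i(0)\le wg.
\]
Since \(L_i'(z)=-\Pr(B_i>z)\) almost everywhere,
\begin{equation}\label{eq:unit}
G_i=\int_0^\infty F_i(z)\Pr(B_i>z)\dd z\le\int_0^{wg}\min\{1,g/y\}\dd y=\frac{\Gm}i(1+\ln w).
\end{equation}

\textit{The first units together.} Let \(j=\lfloor k/w\rfloor\). The first \(j\) units form an instance whose best price gains at most \(\Gm\). Costs are nondecreasing, so its initial welfare is at most \(jM/k\le\Gm\). By \eqref{eq:sqrt}, these units contribute at most \(2\Gm\) to \(G\). Also \(\sum_{j<i\le k}1/i\le1+\ln\min\{k,w\}\). Summing \eqref{eq:unit} over \(i>j\) gives
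\begin{equation}\label{eq:sum}
G/\Gm\le2+(1+\ln w)(1+\ln\min\{k,w\}).
\end{equation}
The right side is at most \(18\sqrt w\), because \(1+\ln w\le4w^{1/4}\). Since \(w=(1+1/\kappa)G/\Gm\), it follows that \(w\le324(1+1/\kappa)^2\). Inserting this in \eqref{eq:sum} proves the lower bound on \(\rho_k(\kappa)\).

\textit{The hard instance.} For \(\kappa>2^{-5}\), the upper bound follows from \(\rho_k\le1\). Otherwise put
\[
N=\bigl\lfloor(\log_2(1/\kappa)-3)/2\bigr\rfloor\ge1,\qquad n=\min\{N,\lfloor\log_4k\rfloor\},
\]
and take the sequence of Lemma~\ref{lem:grid}. For \(1\le t\le T\), define
\[
f_t=2^{p_t-N},\qquad h_t=2^{-q_t},\qquad u_t=\lfloor k/4^n\rfloor\,2^{\,n+q_t-p_t}.
\]
Then \(f_t,h_t\le1\), and \(u_t\) is an integer between \(1\) and \(k\). The product \(\varepsilon=u_tf_th_t\) does not depend on \(t\), and \(\varepsilon\ge k\,2^{-n-N-1}\). Let \(U,U'\) be independent and uniform on \([0,1]\), and set
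\[
S_i=\min\{t:U\le f_t,\ i\le u_t\},\qquad
B_i=\tfrac12+\max\{t:U'\le h_t,\ i\le u_t\}.
\]
If the first set is empty we put \(S_i=T+1\), and if the second is empty we put \(B_i=0\). Both sets shrink as \(i\) grows, so this is a \(k\)-unit instance.

\textit{Its first best.} For \(i\le u_t\), the interval \([S_i,B_i]\) contains \([t,t+\frac12]\) with probability at least \(f_th_t\). Hence \(G\ge T\varepsilon/2\). Since \(M\le k(T+1)\le2kT\),
\[
G/M\ge2^{-n-N-3}\ge2^{-2N-3}\ge\kappa.
\]

\textit{Its best price.} A unit that trades at price \(z\) has \(S_i=t\) and \(B_i=t'+\frac12\) for some \(1\le t\le\lfloor z\rfloor\le t'\le T\). For fixed \(t\le t'\), the expected number of such units is at most
\[
\min\{u_t,u_{t'}\}f_th_{t'}=\varepsilon\min\Bigl\{\frac{h_{t'}}{h_t},\frac{f_t}{f_{t'}}\Bigr\}\le\frac{\varepsilon}{(t'-t+1)^4},
\]
by \eqref{eq:sep}. Each of them gains less than \(t'-t+1\). At most \(r\) pairs with \(t'-t+1=r\) enclose \(\lfloor z\rfloor\). Therefore
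\[
\Gm\le\varepsilon\sum_{r\ge1}r\cdot r\cdot r^{-4}<2\varepsilon,
\qquad\text{and so}\qquad
\frac\Gm G\le\frac4T\le\frac{4096}{N(n+1)}.
\]
Adding a constant to all values and costs makes \(G/M\) exactly \(\kappa\) without changing this ratio. Up to absolute constants, \(N\) is \(\log(1/\kappa)\) and \(n+1\) is \(\log(1+\min\{k,1/\kappa\})\). This proves the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The first claim follows from Theorem B. For the second, \eqref{eq:sqrt} and \(\Gm\le G\) give \(1-\rho_k(\kappa)\le\kappa^{-1/2}\). Repeating one unit \(k\) times gives \(\rho_k\le\rho_1\), and Lin et al.\ \cite{lin26} prove that \(1-\rho_1(\kappa)\sim\kappa^{-1/2}\) as \(\kappa\to\infty\).
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{One unit.}
Blumrosen and Dobzinski \cite{bd21} proved the welfare guarantee \(1-1/e\). Cai and Wu \cite{cw23} raised it to \(0.72\), Liu, Ren, and Wang \cite{lrw23} independently to \(0.71\), and Giambartolomei and de Keijzer \cite{gdk26} to \(0.7292\), all with computer assistance. The exact value is due to \cite{lin26,jgc26}. These proofs assume independent values. Theorem A does not use them, and for \(k=1\) with independent values its constant is smaller than the exact one.

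\paragraph{Several units.}
The paper \cite{ggkls19} also characterizes truthful, individually rational, strongly budget-balanced mechanisms as posted per-unit prices that may bundle units. Our guarantees use no bundling, and our upper bounds concern unbundled prices, as do those of \cite{lin26}. For two units, \cite{lin26} reduces the guarantee to a functional of the buyer, optimizes over an explicit family of instances, and conjectures that the resulting value \(0.729080\ldots\) is \(r_2\).

\paragraph{Gains from trade.}
No constant fraction of gains from trade is guaranteed even for one unit \cite{bd21}. Logarithmic guarantees were given in \cite{cbg17} in terms of the probability of efficient trade, and \cite{lin26} computes \(\rho_1\) exactly. Estimate \eqref{eq:unit} is an elementary bound of the same kind. Segal-Halevi and Hassidim \cite{sh17} find a harmonic loss in the number of units in a different model, where the price is exogenous and truthfulness is the obstacle.

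\paragraph{Other distributions and mechanisms.}
Under arbitrary correlation, posted prices guarantee no positive fraction of welfare \cite{ds24}. Lin et al.\ \cite{lin26} ask for guarantees under restricted dependence, and Theorem A gives one for the negatively dependent case. For one unit with independent values, Bayesian incentive compatibility permits better ratios: \(0.746\) with a simple mechanism \cite{ds26}, and about \(0.888\) at the optimum \cite{lqw26}.

\section{Open questions}\label{sec:open}

The main question is the exact value of \(\inf_kr_k\). We expect it to be \(0.72700\ldots\), approached by instances with the shape of Lemma~\ref{lem:hard}, but we have no proof. Our guarantee uses only negative quadrant dependence, which may be too weak to reach that value. The two-unit conjecture of \cite{lin26} also remains open, as does the strict inequality \(r_3<r_2\), which would follow from it and Theorem A. For gains from trade, does \(\log^2(1/\kappa)\inf_k\rho_k(\kappa)\) converge as \(\kappa\downarrow0\), and to what?

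\end{document}
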